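\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{mathrsfs,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\erf}{erf}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\OO{\mathcal{O}}
\def\RR{\mathcal{R}}
\def\JJ{\mathcal{J}}
\def\NN{\mathcal{N}}
\def\KK{\mathcal{K}}
\def\CC{\mathcal{C}}
\def\TT{\mathcal{T}}
\def\LL{\mathscr{L}}
\def\dd{\mathsf{d}}
\def\fin{f_{\rm in}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
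\newcommand{\lv}{\langle v\rangle}

\begin{document}
\title[Kinetic Fokker-Planck equations with bounce-back]{Regularity of kinetic Fokker-Planck equations with bounce-back and general reflection boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove H\"older continuity up to the boundary for kinetic Fokker-Planck equations with bounded measurable coefficients under the bounce-back condition, the one classical wall law for which continuity was unknown. The theorem holds in any $C^{1,1}$ domain and covers mixtures of bounce-back with specular reflection, inflow and nonlocal scattering kernels. For the Kolmogorov operator with pure bounce-back in a smooth domain, we find the optimal regularity in velocity: second derivatives are bounded, and may be discontinuous at the grazing set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

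\section{Introduction}
This paper studies the behaviour at a reflecting wall of solutions $f=f(z)$, $z=(t,x,v)$, to
\begin{align}\label{FP}
(\p_t+v\cdot\nabla_x)f=\nabla_v\cdot(A\nabla_vf)+B\cdot\nabla_vf+cf+s\quad\text{in }(0,T)\times\Omega\times\R^d,
\end{align}
where $d\ge2$ and $\Omega\subset\R^d$ is a bounded domain. The coefficients are measurable, $A$ is symmetric, and for some $\Lambda>1$,
\begin{align}\label{H}
\Lambda^{-1}I_d\le A\le\Lambda I_d,\qquad |B|+|c|\le\Lambda.
\end{align}
Four boundary conditions are classical in kinetic theory: inflow, diffuse reflection, specular reflection and bounce-back. H\"older continuity up to the boundary was established for the first three by Zhu \cite{Zhu}, and for inflow and specular reflection also by Silvestre \cite{Sil}. We settle the fourth, within a theorem that allows the four mechanisms to be combined.

\subsection{Main results}
\subsubsection{Phase boundaries}
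Let $n_x$ be the outward unit normal at $x\in\p\Omega$. We set $\OO:=\Omega\times\R^d$, $\OO_t:=(0,t)\times\OO$ and $\Sigma_t:=[0,t]\times\p\Omega\times\R^d$. The outgoing part $\Sigma_t^+$, the incoming part $\Sigma_t^-$ and the grazing set are the subsets of $\Sigma_t$ where $n_x\cdot v$ is positive, negative and zero, respectively. The trace of $f$ on $\Sigma_T$ is written $\gamma f$.

\subsubsection{Reflection operators}
On $\Sigma_T^-$, the specular, bounce-back and nonlocal operators are
\begin{gather*}
\RR f:=\gamma f(t,x,v-2(n_x\cdot v)n_x),\qquad \JJ f:=\gamma f(t,x,-v),\\
\NN f:=\int_{\R^d}\KK(t,x,v,u)\,\gamma f(t,x,u)\,(n_x\cdot u)_+\dif u.
\end{gather*}
We fix $\beta\in(0,1)$ and write $\la\cdot\ra:=(1+|\cdot|^2)^{1/2}$. For $\zeta=(t,x,v,u)$ and $|\zeta-\tilde\zeta|\le1$, the kernel is assumed to satisfy
\begin{align}\label{K}
|\KK|\le\Lambda,\qquad|\KK(\zeta)-\KK(\tilde\zeta)|\le\Lambda\la(v,u)\ra^\Lambda|\zeta-\tilde\zeta|^\beta.
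\end{align}
Diffuse reflection and the nondegenerate Cercignani-Lampis kernels \cite{CL} are examples.

\subsubsection{The boundary condition}
Let $g\in C^\beta(\Sigma_T^-)$, and let $a,b\ge0$ be functions of $(t,x)$ with $C^\beta$ norms at most $\Lambda$. We impose
\begin{align}\label{BC}
\gamma f=a\,\RR f+b\,\JJ f+\NN f+g\quad\text{on }\Sigma_T^-
\end{align}
in one of two regimes.
\begin{itemize}
\item[(C)] \emph{Conservative local reflection}: $a+b=1$, $b\ge\Lambda^{-1}$, $\KK=0$ and $g=0$.
\item[(D)] \emph{Dissipative local reflection}: $a+b\le1-\Lambda^{-1}$.
\end{itemize}
Pure bounce-back is the case $b=1$ of (C). For constant $a,b$, the only pair with $a+b\le1$ that is left out is pure specular reflection, which is treated in \cite{Zhu,Sil}.

\subsubsection{Statement of the main theorems}
Weak solutions are defined in Section~\ref{weak}.

\begin{theorem}\label{thm}
Let $\p\Omega\in C^{1,1}$, and assume \eqref{H} and \eqref{K}.
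\begin{itemize}
\item \emph{(H\"older regularity)} Assume \emph{(C)} or \emph{(D)}. Let $m=0$ if $\KK=0$, and $m=d+2$ otherwise. There are $\alpha\in(0,1)$ and $q>0$, depending only on $d,\Lambda,\beta,\Omega$, such that every bounded weak solution of \eqref{FP}, \eqref{BC} satisfies
\begin{align*}
|f(z)-f(\tilde z)|\le C\lv^q|z-\tilde z|^\alpha\big(\|\lv^mf\|_{L^\infty(\OO_T)}+\|s\|_{L^\infty(\OO_T)}+\|g\|_{C^\beta(\Sigma_T^-)}\big)
\end{align*}
for all $\tau\in(0,T)$ and $z,\tilde z\in[\tau,T]\times\overline\OO$ with $|z-\tilde z|\le1$. The constant $C$ depends only on $d,\Lambda,\beta,\Omega,\tau$.
\item \emph{(Well-posedness)} Assume \emph{(C)}. If $\fin\in L^2\cap L^\infty(\OO)$ and $s\in L^2\cap L^\infty(\OO_T)$, then \eqref{FP}, \eqref{BC} has exactly one bounded weak solution with $f|_{t=0}=\fin$, and $\|f\|_{L^\infty}\le e^{\Lambda T}(\|\fin\|_{L^\infty}+T\|s\|_{L^\infty})$.
\end{itemize}
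\end{theorem}

\begin{theorem}\label{thm2}
Let $\p\Omega$ be smooth, $A=I_d$, and let $B,c,s$ be smooth up to the boundary. If $f$ is a bounded weak solution of \eqref{FP} with $\gamma f=\JJ f$ on $\Sigma_T^-$, then $D_v^2f$ and $(\p_t+v\cdot\nabla_x)f$ are bounded on compact subsets of $(0,T)\times\overline\OO$. This is optimal: even for a flat wall and $B=0$, $c=s=0$, the matrix $D_v^2f$ may have no limit at grazing points.
\end{theorem}

\begin{remark}
If $f$ decays like some negative power of $\lv$, then Theorem~\ref{thm} and interpolation give a H\"older bound that is uniform in $v$. When $\KK=0$, the proof on a bounded set of velocities uses \eqref{H} only on a larger bounded set. It therefore applies to the Landau equation, whose coefficients satisfy \eqref{H} locally in $v$ when the solution is bounded, decays rapidly and has mass density bounded below (see \cite{GIMV}). Such solutions are locally H\"older continuous up to a bounce-back wall.
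\end{remark}

\begin{remark}
The exponent $\alpha$ must degenerate as $b\to0$ in (C); see Appendix~\ref{app}. We do not determine the best exponent for mixed laws or variable $A$, and we do not treat regularity at $t=0$.
\end{remark}

\subsection{Backgrounds and related work}
\subsubsection{Kinetic boundary value problems}
Bounce-back is the simplest kinetic model of a no-slip wall. It is one of the settings of the theorem of Desvillettes and Villani on convergence to equilibrium \cite{DV}. It also appears in Guo's theory of the cutoff Boltzmann equation in domains \cite{Guo}, and in the conditional upper bounds of Ouyang and Silvestre without cutoff \cite{OS}. Traces and renormalized solutions for general wall laws are studied in \cite{Mis}.

\subsubsection{Regularity at the grazing set}
Interior De Giorgi theory for \eqref{FP} was developed in \cite{PP,GIMV,GI,GM}, among others. At the boundary, the loss of smoothness on the grazing set was analysed in \cite{HJV}, and rough coefficients were treated in \cite{Zhu,Sil}. For regular coefficients, the optimal regularity in the kinetic scale is $C^{1/2}$ for inflow and diffuse reflection \cite{Zhu2,KW1}, and $C^{4,1}$ for specular reflection \cite{RW}.

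The closest work is that of Kim and Weidner \cite{KW2}. They prove H\"older continuity with rough coefficients, and find the optimal exponent with regular ones, for the Maxwell condition. In our notation this is (D) with $b=0$. For bounce-back they prove local boundedness, and pose the regularity theory as an open problem. Theorem~\ref{thm} solves the rough-coefficient part of that problem for all accommodation coefficients. Theorem~\ref{thm2} gives the optimal order for pure bounce-back and the Kolmogorov operator.

\subsubsection{The obstruction}
The known H\"older estimates rest on one of two extensions across the wall. Extension by a constant needs incoming values that are prescribed, or at least damped. It is the tool in regime (D), and it gives nothing in regime (C). Mirror extension turns bounce-back into an equation with the transport field $\p_t+v_d\p_{x_d}+\sign(x_d)v'\cdot\nabla_{x'}$, whose jump does not disappear under rescaling.

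Indeed, consider a grazing velocity $U\ne0$. During a time $r^2$, a particle with velocity near $\pm U$ stays in a tube of width $r^3$ directed along $\pm U$. The two families of tubes drift apart by $|U|r^2$. A neighbourhood compatible with the boundary condition thus contains about $|U|/r$ disjoint tubes of each family, and the interior equation does not connect them at this scale.

\subsubsection{Mixing by the wall}
Our observation is that the wall supplies the missing connection, because each tube crosses a full range of tubes of the opposite family. We use this twice. First, the flux entering one tube is an average over many opposite tubes. This turns an $L^2$ bound into a pointwise one with a constant independent of $|U|/r$. Iterating over dyadic normal speeds then shows that solutions cannot be trapped near the grazing set (Proposition~\ref{escape}). Second, positivity in a fixed proportion of tubes spreads to all tubes after two reflections (Proposition~\ref{spread}).

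The remaining tools are known. Extension by zero comes from \cite{Zhu,Sil}, Harnack chains for rough kinetic equations from \cite{AEP}, and the reduction of a nonlocal term to inflow data from \cite{Zhu,KW2}. The tangential bootstrap of Section~\ref{optimal} follows Kohn's scheme \cite{Kohn}.

\subsection{Notations}
We write $x=(x',x_d)$, $v=(v',v_d)$ and $\dd:=4d+2$. The kinetic cylinder is
\begin{align*}
Q_r(z_0):=\{t_0-r^2<t\le t_0,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\},
\end{align*}
and $Q_r:=Q_r(0)$. A constant is \emph{universal} if it depends only on $d,\Lambda,\beta,\Omega$. The notation $X\lesssim Y$ means $X\le CY$ with $C$ universal, unless another dependence is stated. The exponent $\alpha>0$ may decrease from one occurrence to the next.

\subsection{Organization of the paper}
Section~\ref{weak} proves well-posedness and flattens the boundary. Section~\ref{away} contains the estimates away from the grazing set. Section~\ref{cons} is the core of the paper and treats regime (C). Section~\ref{diss} treats regime (D) and completes the proof of Theorem~\ref{thm}. Theorem~\ref{thm2} is proved in Section~\ref{optimal} and Appendix~\ref{app}.

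\section{Theory of weak solutions}\label{weak}
\subsection{Renormalization formula and well-posedness}
We use the notion of solution of \cite{Zhu}.

\begin{definition}
A \emph{weak solution} of \eqref{FP} is a function $f\in C^0([0,T];L^2(\OO))$ with $\nabla_vf\in L^2(\OO_T)$, together with a trace $\gamma f\in L^2_{loc}(\Sigma_T,|n_x\cdot v|)$, such that \eqref{ren} below holds with $\chi(\iota)=\iota$ and $k=0$.
\end{definition}

\begin{lemma}[{\cite[Lemma 2.5]{Zhu}}]
Let $f$ be a bounded weak solution, $k\in C^1([0,T])$ and $h:=f-k(t)$. Then $\gamma f$ is bounded, and for $\chi\in C^{1,1}(\R)$, $t\in(0,T]$ and $\varphi\in C^1_c(\overline{\OO_t})$,
\begin{multline}\label{ren}
\Big[\int_\OO\chi(h)\varphi\Big]_0^t+\int_{\Sigma_t}(n_x\cdot v)\chi(\gamma h)\varphi
=\int_{\OO_t}\big[\chi(h)(\p_t+v\cdot\nabla_x)\varphi-A\nabla_v\chi(h)\cdot\nabla_v\varphi\\
-\varphi\chi''(h)A\nabla_vh\cdot\nabla_vh+\varphi B\cdot\nabla_v\chi(h)+\varphi\chi'(h)(cf+s-k')\big].
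\end{multline}
\end{lemma}

To obtain this form, one applies the cited lemma to $h$ times a cut-off in $v$. Lipschitz test functions are allowed by approximation. The choice $\chi=\operatorname{dist}(\cdot,I)^2$ shows that if $f$ takes values in an interval $I$ near a piece of the boundary, then so does $\gamma f$ there. In particular $\gamma f$ is the restriction of $f$ wherever $f$ is continuous.

\begin{proof}[Proof of the well-posedness part of Theorem~\ref{thm}]
For the difference $h$ of two solutions, convexity gives $(\gamma h)^2\le a(\RR h)^2+b(\JJ h)^2$ on $\Sigma_T^-$. So the boundary term of \eqref{ren} is nonnegative when $\chi(\iota)=\iota^2$ and $\varphi\ge0$ is radial in $v$. Uniqueness follows by letting $\varphi\to1$ and using Gr\"onwall's inequality.

For existence we may assume $\fin,s\ge0$ by linearity, and $c\le0$ after multiplication by $e^{-\Lambda t}$. Let $f_0=0$, and let $f_{j+1}$ solve the inflow problem with initial value $\fin$ and incoming data $a\RR f_j+b\JJ f_j$. It exists and is bounded by \cite[Corollary 2.9]{Zhu}. Formula \eqref{ren} with $\chi(\iota)=\iota_+^2$ yields, by induction,
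\begin{align*}
0\le f_j\le f_{j+1}\le\|\fin\|_{L^\infty}+t\|s\|_{L^\infty}.
\end{align*}
By convexity and monotonicity, $\int_{\Sigma_t}(n_x\cdot v)(\gamma f_{j+1})^2\varphi\ge0$ for radial $\varphi\ge0$. The energy estimate therefore bounds $f_j$ in $C^0([0,T];L^2)$ and $\nabla_vf_j$ in $L^2$. With $\varphi$ vanishing for $|v|\le R$, it also shows that the $L^2$ norm of $f_j(t)$ on $\{|v|\ge2R\}$ tends to zero as $R\to\infty$, uniformly in $j$ and $t$. The functions $f_j$ and their traces converge monotonically and boundedly. Hence \eqref{ren}, applied to $f_i-f_j$ with a cut-off in $v$, gives convergence in $C^0([0,T];L^2)$. The limit is the required solution. The same choice of $\chi$, applied to $\pm f$, gives the stated bound for signed data.
\end{proof}

\subsection{Boundary flattening}\label{flatten}
By \cite[Lemma 3.9]{Zhu}, a neighbourhood of any boundary point has a $C^{1,1}$ parametrization $x=P(y)$ in which $\Omega$ is $\{y_d>0\}$ and $\p_{y_d}P=-n_x$ on $\{y_d=0\}$. Put $v=P'(y)w$. On the boundary $n_x\cdot v=-w_d$, and the two local reflections become $w\mapsto(w',-w_d)$ and $w\mapsto-w$. Testing with $\varphi/(\det P')^2$ shows that \eqref{ren} keeps its form, with $A$ and $B$ replaced by
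\begin{align}\label{newcoef}
P'^{-1}AP'^{-T}\quad\text{and}\quad P'^{-1}\big(B+D^2P[w,w]\big).
\end{align}

We rename the variables $(x,v)$ and absorb $cf$ into $s$. In the flat setting we use the notation
\begin{gather*}
\Sigma^-:=\{x_d=0,\,v_d>0\},\qquad\Sigma^0:=\{x_d=v_d=0\},\\
z^*:=(t,x,v',-v_d),\qquad z^\flat:=(t,x,-v),\\
\LL:=\p_t+v\cdot\nabla_x-\nabla_v\cdot(A\nabla_v\,\cdot\,)-B\cdot\nabla_v.
\end{gather*}
Sets on which a function is considered are tacitly intersected with $\{x_d\ge0\}$. For $V\ge1$, $N\ge V+1$ and $j=1,\dots,4$, let
\begin{align*}
D_j:=\{-(jN)^{-1}<t\le0,\ |x|<(jN)^{-1},\ |v|<V+j^{-1}\}.
\end{align*}
The local problem is
\begin{align}\label{flat}
\begin{gathered}
\LL f=s\ \text{ in }D_1,\qquad\gamma f(z)=a\,\gamma f(z^*)+b\,\gamma f(z^\flat)+g(z)\ \text{ on }\Sigma^-\cap D_1,\\
|f|\le1,\qquad|B|+|s|\le N,\qquad\|a\|_{C^\beta}+\|b\|_{C^\beta}+\|g\|_{C^\beta}\le N,
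\end{gathered}
\end{align}
with universal ellipticity constants. The letter $K$ denotes quantities of the form $CN^C$ with $C$ universal. Sections \ref{away}--\ref{diss} prove the following.

\begin{proposition}\label{local}
Under \emph{(C)} or \emph{(D)}, a solution of \eqref{flat} satisfies $|f(z)-f(\tilde z)|\le K|z-\tilde z|^\alpha$ in $D_4$, with $\alpha$ universal.
\end{proposition}

\subsection{Subsolutions}
A bounded function $u$, with $\nabla_vu\in L^2_{loc}$ and a bounded trace $\gamma u$, is a \emph{subsolution} in a given region if
\begin{multline}\label{sub}
-\int_{\{x_d=0\}}v_d\,\chi(\gamma u)\varphi+\int\varphi\chi''(u)A\nabla_vu\cdot\nabla_vu\\
\le\int\big[\chi(u)(\p_t+v\cdot\nabla_x)\varphi-A\nabla_v\chi(u)\cdot\nabla_v\varphi+\varphi B\cdot\nabla_v\chi(u)\big]
\end{multline}
for every convex nondecreasing $\chi\in C^{1,1}$ on the range of $u$ and every Lipschitz $\varphi\ge0$ with compact support in the region. The function $\varphi$ may be nonzero on $\{x_d=0\}$. It must vanish at the final time, but this can be dropped when $\chi(u)\ge0$. We call $u$ a \emph{supersolution} if $-u$ is a subsolution. No boundary condition is included in these notions.

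By \eqref{ren}, the functions $\pm f-Nt$ are subsolutions if $f$ solves \eqref{flat}. If $u$ is a subsolution, so is $(u-k)_+$ for a constant $k$, by smooth convex approximation of the positive part. The class is invariant under translations in $(t,x')$ and tangential Galilean changes of frame. It is also invariant under the scaling $(r^2t,r^3x,rv)$, which multiplies $B$ by $r$.

\section{Regularity away from the grazing set}\label{away}
\subsection{Preliminary estimates}
We quote two interior results, local boundedness and the weak Harnack inequality. Both are proved in \cite{GM} for subsolutions in the above renormalized sense; see also \cite{PP,GIMV,GI}.

\begin{lemma}\label{interior}
There are universal $\omega\in(0,\frac12)$, $\tau_0>\omega^2$ and $p>0$, with $Q^-:=Q_\omega(-\tau_0,0,0)\subset Q_1$, such that the following holds in the full cylinder $Q_1$ when $|B|\le1$. Nonnegative subsolutions $u$ and nonnegative supersolutions $h$ satisfy
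\begin{align*}
\sup_{Q_\omega}u^2\lesssim\int_{Q_1}u^2,\qquad\Big(\int_{Q^-}h^p\Big)^{1/p}\lesssim\inf_{Q_\omega}h.
\end{align*}
\end{lemma}

The rescaled past cylinder is $Q_r^-(z_0):=Q_{\omega r}(t_0-\tau_0r^2,x_0-\tau_0r^2v_0,v_0)$.

\begin{lemma}\label{growth}
Let $x_{0,d}\ge0$ and $r|B|\le1$. Let $u$ be a subsolution in $Q_r(z_0)$ with $\gamma u\le k$ on the (possibly empty) set $\Sigma^-\cap Q_r(z_0)$.
\begin{itemize}
\item[(a)] We have $\sup_{Q_{\omega r}(z_0)}(u-k)_+^2\lesssim r^{-\dd}\int_{Q_r(z_0)}(u-k)_+^2$.
\item[(b)] Suppose that $u\le M$ with $M\ge k$, and that $\{u\le k\}\cup\{x_d<0\}$ fills at least a fraction $\nu>0$ of the full cylinder $Q_r^-(z_0)$. Then $u\le M-\theta(M-k)$ in $Q_{\omega r}(z_0)$, where $\theta\in(0,1)$ depends only on $\nu$ and universal constants. The measure condition holds with $\nu=\frac12$ if $x_{0,d}=0$ and $v_{0,d}\ge0$.
\end{itemize}
\end{lemma}

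\begin{proof}
Let $\tilde u$ be $(u-k)_+$ extended by zero to $\{x_d<0\}$, where we set $A=I_d$ and $B=0$. If $\chi(0)=0$, the boundary term of \eqref{sub} for $(u-k)_+$ is nonnegative. So $\tilde u$ is a subsolution in the full cylinder. Apply Lemma~\ref{interior} to $\tilde u$ and to $M-k-\tilde u$. The last assertion holds because $(t-t_0)v_{0,d}\le0$ in $Q_r^-(z_0)$.
\end{proof}

Let $B_\delta^-(z):=\{\tilde z\in D_1:|\tilde z-z|<\delta,\ \tilde t\le t\}$. We say that $f$ is \emph{regular at $z$ with constant $K_1$} if its essential oscillation on $B_\delta^-(z)$ is at most $K_1\delta^\alpha$ for all $\delta>0$. Regularity at every point of a set, with a uniform constant, gives a H\"older continuous representative there. We will use two elementary facts.
\begin{itemize}
\item[(I)] If a nondecreasing function $0\le o\le K_1$ satisfies $o(\vartheta r)\le(1-\theta)o(r)+K_1r^\alpha$ for $r\le K_1^{-1}$, with $K_1\ge2$ and universal $\vartheta,\theta\in(0,1)$, then $o(r)\lesssim K_1^Cr^{\alpha'}$ with universal $\alpha'>0$. See \cite[Lemma 8.23]{GT}.
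\item[(II)] Let $z,\bar z$ have the same time coordinate and $\varrho:=|z-\bar z|$. If $f$ is regular at $\bar z$ with constant $K_1\ge1$, and at $z$ with constant $K_1\max\{1,\varrho^{-C}\}$, then it is regular at $z$ with constant $\lesssim K_1$ and a smaller exponent.
\end{itemize}
For (II), take $\delta\le1$ and $\sigma=\alpha/(2C)$. Use the bound at $z$ if $\varrho\ge\delta^\sigma$, and the inclusion $B^-_\delta(z)\subset B^-_{2\delta^\sigma}(\bar z)$ otherwise.

\subsection{Local estimates}
\begin{lemma}\label{nongrazing}
Let $f$ solve \eqref{flat} and $\rho\in(0,1]$. Then $f$ is regular with constant $K\rho^{-C}$ at the following points:
\begin{itemize}
\item[(i)] every $z\in D_2$ with $x_d\ge\rho$ or $v_d\le-\rho$, and here the boundary condition is not used;
\item[(ii)] every $z\in D_3$ with $x_d+|v_d|\ge\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Throughout, $r\le\rho/K$ with $K$ large. Note that $B^-_{r^3/N}(z)\subset Q_r(z)$.

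(i) The cylinder $Q_r(z)$ lies in $D_1$ and misses $\Sigma^-$. Let $k$ be the midpoint of the range of $f$ in $Q_r(z)$. One of the sets $\{f\le k\}$ and $\{f\ge k\}$, together with $\{x_d<0\}$, fills half of $Q_r^-(z)$. Apply Lemma~\ref{growth}(b) to the corresponding subsolution $\pm f-N(\,\cdot\,-t+r^2)$. This gives
\begin{align*}
\osc_{Q_{\omega r}(z)}f\le(1-\theta/2)\osc_{Q_r(z)}f+Nr^2,
\end{align*}
and (I) concludes.

(ii) By (i) it suffices to consider $v_d\ge\rho/2$. Let $\bar z:=(t,x',0,v)$. By (i) and the boundary condition, the oscillation of $\gamma f$ on $\Sigma^-\cap Q_r(\bar z)$ is at most $K\rho^{-C}r^\alpha$. Apply Lemma~\ref{growth}(b) to both subsolutions, with $k$ the supremum of $\pm\gamma f$ on this set, and add the results:
\begin{align*}
\osc_{Q_{\omega r}(\bar z)}f\le(1-\theta)\osc_{Q_r(\bar z)}f+K\rho^{-C}r^\alpha.
\end{align*}
So $f$ is regular at $\bar z$ with constant $K\rho^{-C}$. If $x_d>0$, then (i) gives regularity at $z$ with constant $Kx_d^{-C}$, and (II) concludes.
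\end{proof}

In particular $f$ is continuous in $D_3\setminus\Sigma^0$, and the boundary condition holds pointwise there. By (II), with $\bar z=(t,x',0,v',0)$, Proposition~\ref{local} is reduced to showing that
\begin{align}\label{goal}
f\text{ is regular with constant }K\text{ at every point of }\Sigma^0\cap D_4.
\end{align}

\section{Conservative reflection boundary problems}\label{cons}
In this section we assume (C). All functions are continuous off $\Sigma^0$, and pointwise statements are meant off $\Sigma^0$. A subsolution is called \emph{reflective} if
\begin{align}\label{refl}
u(z)\le a\,u(z^*)+b\,u(z^\flat)\quad\text{on }\Sigma^-.
\end{align}
Reflective supersolutions satisfy the reverse inequality. Since $a+b=1$, the function $(u-k)_+$ is a reflective subsolution whenever $u$ is.

\subsection{Adapted cylinders}
For $x_{0,d}\ge0$, let $\CC_r(z_0)$ be the set of $z$ such that
\begin{gather*}
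t_0-r^2<t\le t_0,\qquad|x_d-x_{0,d}|<r^3,\qquad|v_d|<r,\qquad\min_\pm|v'\mp v_0'|<r,\\
x'-x_0'=\sigma v_0'+y\quad\text{for some }|\sigma|<r^2,\ |y|<r^3.
\end{gather*}
This set is invariant under $z\mapsto z^*$ and $z\mapsto z^\flat$. The kinetic scaling maps adapted cylinders to adapted cylinders, but it magnifies $v_0'$. It is therefore essential that no constant below depends on $v_0'$. We have
\begin{align}\label{nest}
\CC_r(z_1)\cup Q_r(z_1)\subset\CC_{R+r}(z_0)\quad\text{for }z_1\in\CC_R(z_0).
\end{align}
Indeed, if $|\sigma|<r^2$, then $\sigma v_1'$ is within $r^2R$ of $\pm\sigma v_0'$, and $|\sigma v_{1,d}|<r^2R$. It remains to note that $R^3+r^2R+r^3\le(R+r)^3$.

\subsection{Escape from the grazing velocities}
\begin{lemma}\label{decay}
Let $R\ge2$, $|B|\le R^{-1}$ and $\frac12\le|v_{0,d}|<1$. Let $u$ be a reflective subsolution in $\CC_R(z_0)$ with $0\le u\le1$, and $u=0$ for $|v_d|\ge1$. Then $u(z_0)\lesssim R^{-1}$.
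\end{lemma}

\begin{proof}
We may assume that $R$ is large, $t_0=0$ and $x_0'=0$. Write $U:=v_0'$ and $\CC_\varrho:=\CC_\varrho(z_0)$. Steps 1--3 do not involve $v_{0,d}$.

Let $1\le\varrho\le R/2$. Let $\phi$ be a cut-off independent of $v_d$, supported in $\CC_{2\varrho}$ when $|v_d|\le1$, such that $|\nabla_v\phi|\lesssim\varrho^{-1}$ and $|(\p_t+v\cdot\nabla_x)\phi|\lesssim\varrho^{-2}$ there. We use Poincar\'e's inequality in $v_d$, and then \eqref{sub} with $\chi(\iota)=\iota_+^2$ and $\varphi=\phi^2$. By \eqref{refl} and convexity, $u(z)^2-u(z^*)^2\le b\,(u(z^\flat)^2-u(z^*)^2)$ on $\Sigma^-$. Hence
\begin{align}\label{cacc}
\int u^2\phi^2\lesssim\int|\nabla_vu|^2\phi^2\lesssim\varrho^{-2}\int_{\supp\phi}u^2+\Big(\int_{\Sigma^-}v_d\,b\,\big(u(z^\flat)^2-u(z^*)^2\big)\phi^2\Big)_+.
\end{align}

\emph{Step 1. Average over all tubes.} The formula
\begin{align*}
\|x'\|_\varrho:=\inf\big\{\max\{|\sigma|\varrho^{-2},|y|\varrho^{-3}\}:x'=\sigma U+y\big\}
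\end{align*}
defines a norm, and $\|v'\|_\varrho\lesssim\varrho^{-2}$ in $\CC_{2\varrho}$. Let $\phi$ be a product of cut-offs in $\|x'\|_\varrho$, $t/\varrho^2$, $(x_d-x_{0,d})/\varrho^3$ and $\min_\pm|v'\mp U|/\varrho$. It is admissible and even in $v'$, so the boundary term in \eqref{cacc} vanishes. Thus $\int_{\CC_\varrho}u^2\lesssim\varrho^{-2}\int_{\CC_{2\varrho}}u^2$. Put $k:=\dd^2$ and $R_1:=2^{-k-1}R$. Since $|\CC_R|\lesssim R^\dd\la U\ra$, iterating $k$ times gives
\begin{align}\label{avg}
\int_{\CC_{2R_1}}u^2\lesssim R^{\dd-2k}\la U\ra.
\end{align}

\emph{Step 2. A single tube.} Let $\TT_\varrho:=\CC_\varrho\cap\{|x'-tU|<\varrho^3,\ |v'-U|<\varrho\}$, so that $|\TT_\varrho|\lesssim\varrho^\dd$. Now use cut-offs in $(x'-tU)/\varrho^3$ and $(v'-U)/\varrho$, with the same ones as before in $t$ and $x_d$. Iterating \eqref{cacc} $k$ times, starting from the radius $R_1$, we obtain
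\begin{align}\label{tube}
\int_{\TT_2}u^2\lesssim R^{\dd-2k}+\Phi,\qquad\Phi:=\int_{\Sigma^-\cap\TT_{R_1}}v_d\,u(z^\flat)^2.
\end{align}

\emph{Step 3. The flux is an average.} Let $\delta:=R^{-\dd}$. The velocities $v_d\le\delta$ contribute at most $C\delta^2R^\dd$ to $\Phi$, and the velocities $v_d\ge1$ contribute nothing. If $\delta<v_d<1$, the cylinder $Q_\delta(z^\flat)$ misses $\Sigma^-$ and lies in $\CC_{2R_1}$ by \eqref{nest}. Lemma~\ref{growth}(a) then gives
\begin{align}\label{point}
u(z^\flat)^2\lesssim\delta^{-\dd}\int_{Q_\delta(z^\flat)}u^2.
\end{align}
Fix a point $\zeta=(\tau,\xi,\eta)$, and consider the $z\in\Sigma^-\cap\TT_{R_1}$ for which $\zeta\in Q_\delta(z^\flat)$. They satisfy
\begin{align*}
|t-\tau|<1,\quad|v+\eta|<1,\quad|\xi'-x'+(\tau-t)v'|<1,\quad|x'-tU|<R^3,\quad|v'-U|<R.
\end{align*}
It follows that $|\xi'+\tau U-2tU|\le3R^3$. Hence $t$ lies in a set of measure $\lesssim R^3/\la U\ra$, and for each $t$ the pair $(x',v)$ lies in a set of bounded measure. We integrate \eqref{point} in $z$, and use Fubini's theorem and \eqref{avg}:
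\begin{align*}
\Phi\lesssim\delta^2R^\dd+\delta^{-\dd}\,\frac{R^3}{\la U\ra}\,R^{\dd-2k}\la U\ra=R^{-\dd}+R^{\dd+3-\dd^2}\lesssim R^{-2}.
\end{align*}
The two factors $\la U\ra$ have cancelled. By \eqref{tube}, $\int_{\TT_2}u^2\lesssim R^{-2}$.

\emph{Step 4. Pointwise bounds.} We have $Q_{1/4}(z_0)\subset\TT_2$. If $-1<v_{0,d}\le-\frac14$, this cylinder misses $\Sigma^-$, and Lemma~\ref{growth}(a) gives $u(z_0)\lesssim R^{-1}$. Now let $\frac12\le v_{0,d}<1$ and $z\in\Sigma^-\cap Q_{1/4}(z_0)$. The points $z^*$ and $z^\flat$ lie in $\CC_2$ and have normal velocity below $-\frac14$. By \eqref{nest}, the case just treated applies to them with $R-2$ in place of $R$, unless $u$ vanishes there. So \eqref{refl} gives $u\le CR^{-1}$ on $\Sigma^-\cap Q_{1/4}(z_0)$. Lemma~\ref{growth}(a) with the level $CR^{-1}$ finishes the proof.
\end{proof}

\begin{proposition}\label{escape}
There is a universal $L\ge3$ with the following property. Let $|B|\le L^{-1}$, and let $u$ be a reflective subsolution in $\CC_L(z_0)$ with $0\le u\le1$, and $u=0$ for $|v_d|\ge1$. Then $u\le\frac12$ in $\CC_1(z_0)$.
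\end{proposition}

\begin{proof}
For $R_0\ge2$ to be chosen, set $r_j:=2^{-j/2}R_0$, $\ell_j:=1+\sum_{i\ge j}r_i$ and $L:=\ell_0$. Define
\begin{align*}
M_j:=\sup\{u(z):z\in\CC_{\ell_j}(z_0),\ |v_d|\ge2^{-j}\},
\end{align*}
so that $M_0=0$. Let $z_1\in\CC_{\ell_{j+1}}(z_0)$ with $2^{-j-1}\le|v_{1,d}|<2^{-j}$. By \eqref{nest}, $\CC_{r_j}(z_1)\subset\CC_{\ell_j}(z_0)$. In this set $(u-M_j)_+$ is a reflective subsolution that vanishes for $|v_d|\ge2^{-j}$. After rescaling by $2^{-j}$, it satisfies the hypotheses of Lemma~\ref{decay} with $R=2^jr_j$, because the new drift is at most $2^{-j}L^{-1}\le R^{-1}$. Therefore
\begin{align*}
M_{j+1}\le M_j+C\,2^{-j/2}R_0^{-1}.
\end{align*}
For a large universal $R_0$, all $M_j$ are at most $\frac12$. This proves the claim where $v_d\ne0$, and continuity gives the rest.
\end{proof}

\subsection{Spreading of positivity}
We first work in one tube, without any boundary condition. Let $\delta_0:=(\omega/2)^3$. Given $M\ge3$, define
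\begin{align*}
E(t_1)&:=\{t_1\le t\le t_1+1,\ |x'|\le1,\ x_d=0,\ |v'|\le1,\ 1\le v_d\le2\},\\
F(t_2)&:=\{t_2\le t\le0,\ \max\{|x'|,x_d,|v'|\}\le M,\ |v_d|\le3\}\cap\big(\{v_d\le-\tfrac12\}\cup\{x_d\ge\delta_0\}\big).
\end{align*}

\begin{lemma}\label{onetube}
For $M\ge3$ and $\mu>0$ there are $R,\kappa>0$, depending only on $M,\mu$ and universal constants, with the following property. Let $|B|\le1$, $t_1\in[-M,-2]$, and let $h\ge0$ be a supersolution in $Q_R$. If $h\ge1$ on a subset of $E(t_1)$ of surface measure at least $\mu$, then $h\ge\kappa$ on $F(t_1+2)$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $M$ and $\mu$. Replacing $h$ by $\min\{h,1\}$, we assume $h\le1$.

\emph{Step 1. From the boundary to the interior.} Let $\phi$ be a cut-off equal to one on $E(t_1)$ and supported in
\begin{align*}
W:=\{t_1-\tfrac14\le t\le t_1+\tfrac54,\ |x'|\le2,\ 0\le x_d\le1,\ |v'|\le2,\ \tfrac12\le v_d\le3\}.
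\end{align*}
Apply \eqref{sub} to $-h$ with $\chi(\iota)=-(\varepsilon-\iota)^{1/2}$ and $\varphi=\phi^2$. Since $(\chi')^2/\chi''=|\chi|$, the gradient terms are absorbed by Young's inequality. As $\varepsilon\to0$ we get
\begin{align*}
\mu\le\int_{\Sigma^-}v_d\,h^{1/2}\phi^2\lesssim\int_Wh^{1/2}.
\end{align*}
So for some $\delta_1>0$, we have $h\ge\delta_1$ on a subset of $W_1:=W\cap\{x_d\ge\delta_1\}$ of measure at least $\delta_1$.

\emph{Step 2. Connecting curves.} Let $\hat z\in W_1$ and $\check z\in F(t_1+2)$, so that $\frac34\le\check t-\hat t\le M+1$. Take the cubic polynomial with position and velocity $(\hat x,\hat v)$ at time $\hat t$ and $(\check x,\check v)$ at time $\check t$. Add $\Xi(t-\hat t)^2(\check t-t)^2e_d$ to it, where $e_d$ is the last basis vector, and call the result $X(t)$. For a large constant $\Xi$, we have $X_d\ge0$ on $[\hat t,\check t]$, and at each time
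\begin{align}\label{curve}
X_d\ge\tfrac12\min\{\delta_0,\delta_1\}\quad\text{or}\quad\dot X_d\le-\tfrac14.
\end{align}
Near the endpoints this follows from the bounds on the cubic, because the added term is nonnegative and decreases on the second half of the interval. Elsewhere it follows from the choice of $\Xi$. The quantities $X,\dot X,\ddot X$ are bounded independently of the endpoints. Put $Z(t):=(t,X(t),\dot X(t))$.

\emph{Step 3. The chain.} Fix $r_*$ small and $R$ large, and let $r\le2r_*$. The cylinders $Q_r(Z(t))$ lie in $Q_R$, and they miss $\Sigma^-$ by \eqref{curve}. The point $Z(t-\tau_0r^2)$ differs from the centre of $Q_r^-(Z(t))$ by $O(r^2)$ in velocity and $O(r^4)$ in position. Hence, as full cylinders,
\begin{align}\label{link}
Q_{\omega r/2}(Z(t-\tau_0r^2))\subset Q_r^-(Z(t)).
\end{align}
Cover $W_1$ by a bounded number of cylinders $Q_{\omega r_*/2}(\hat z)$ with $\hat z\in W_1$. By Step 1, in one of them the set $\{h\ge\delta_1\}$ has measure bounded below. Given $\check z$, choose $r\in[r_*,2r_*]$ such that $(\check t-\hat t)/(\tau_0r^2)$ is an integer. Now apply Lemma~\ref{growth}(b) to $-h$, with upper bound $0$, successively at the points $Z(\hat t+j\tau_0r^2)$, $j=1,2,\dots$. By \eqref{link}, each conclusion provides the measure hypothesis for the next step. After a bounded number of steps we reach $h(\check z)\ge\kappa$.
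\end{proof}

Now let $z_0=(0,0,(U,0))\in\Sigma^0$. For $\sigma\in\R$, the \emph{frame} $(\pm,\sigma)$ is the Galilean change of variables
\begin{align*}
h^\pm_\sigma(t,x,v):=h\big(t,(\sigma\pm t)U+x',x_d,\pm U+v',v_d\big).
\end{align*}
If $h\ge0$ is a reflective supersolution, then $h_\sigma^\pm$ is a supersolution, and on $\Sigma^-$,
\begin{align}\label{cross}
h^\pm_\sigma(t,x,v)\ge\Lambda^{-1}h^\mp_{\sigma\pm2t}(t,x,-v).
\end{align}
So as time passes, a frame is fed by a whole interval of opposite frames. We take $L$ from Proposition~\ref{escape}, and set $\ell:=(L+1)^3$ and $M:=9\ell$.

\begin{proposition}\label{spread}
There are universal $R\ge L$ and $\kappa>0$ with the following property. Let $|B|\le1$, and let $h\ge0$ be a reflective supersolution in $\CC_R(z_0)$. Suppose that $h^+_\sigma(z)\ge1$ for at least half of the pairs $(\sigma,z)\in[10\ell,10\ell+1]\times E(-9\ell)$. Then $h\ge\kappa$ in $\CC_L(z_0)\cap\{1\le|v_d|\le2\}$.
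\end{proposition}

\begin{proof}
We choose $R$ so large that $\CC_R(z_0)$ contains the cylinders required by Lemma~\ref{onetube} in all frames with $|\sigma|\le11\ell$. The constants $\kappa_i>0$ below are universal.

\emph{Step 1. Many frames of the first family.} Let $I$ be the set of $\sigma\in[10\ell,10\ell+1]$ for which $h^+_\sigma\ge1$ on at least a quarter of $E(-9\ell)$. Then $|I|\ge\frac13$. By Lemma~\ref{onetube}, $h^+_\sigma\ge\kappa_1$ on $F(-8\ell)$ for each $\sigma\in I$.

\emph{Step 2. All frames of the second family.} Let $|\sigma|\le5\ell$ and $t_\sigma:=(\sigma-10\ell-1)/2$. Then $-8\ell\le t_\sigma\le-2\ell-2$. The times $t$ with $\sigma-2t\in I$ form a subset of $[t_\sigma,t_\sigma+1]$ of measure at least $\frac16$. By \eqref{cross} and Step 1, $h^-_\sigma\ge\kappa_1/\Lambda$ at all points of $E(t_\sigma)$ with such a time coordinate. Lemma~\ref{onetube} gives $h^-_\sigma\ge\kappa_2$ on $F(-2\ell)$.

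\emph{Step 3. All frames of the first family.} Let $|\sigma|\le2\ell$. For $t\in[-\ell-2,-\ell-1]$ we have $|\sigma+2t|\le5\ell$. By \eqref{cross} and Step 2, $h^+_\sigma\ge\kappa_2/\Lambda$ on $E(-\ell-2)$. Hence $h^+_\sigma\ge\kappa_3$ on $F(-\ell)$.

Every point of $\CC_{L+1}(z_0)$ has coordinates $t\ge-\ell$ and $|x'|,x_d,|v'|\le\ell$ in some frame $(\pm,\sigma)$ with $|\sigma|\le2\ell$. So Steps 2 and 3 show that
\begin{align}\label{almost}
h\ge\kappa_4\quad\text{in }\CC_{L+1}(z_0)\cap\{|v_d|\le3\}\cap\big(\{v_d\le-\tfrac12\}\cup\{x_d\ge\delta_0\}\big).
\end{align}

\emph{Step 4. The incoming layer.} It remains to consider $z\in\CC_L(z_0)$ with $1\le v_d\le2$ and $x_d<\delta_0$. Let $\bar z:=(t,x',0,v)$. By \eqref{nest}, \eqref{almost} and the boundary inequality, $h\ge\kappa_4$ on $\Sigma^-\cap Q_{1/2}(\bar z)$. Lemma~\ref{growth}(b) for $-h$ gives $h\ge\theta\kappa_4$ in $Q_{\omega/2}(\bar z)$, and this cylinder contains $z$.
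\end{proof}

\subsection{Oscillation decay}
\begin{proof}[Proof of Proposition~\ref{local} under \emph{(C)}]
Let $z_0\in\Sigma^0\cap D_4$, and take $R$ from Proposition~\ref{spread}. For $r\le1/K$ with $K$ large, we have $\CC_{Rr}(z_0)\subset D_3$ and $RrN\le1$. Translate so that $t_0=0$ and $x_0=0$, and rescale by $r$. The drift is then at most $1/R$ and the source at most $Nr^2$. Let $f_-<f_+$ be the infimum and the supremum of $f$ in $\CC_R(z_0)$; if they agree there is nothing to prove.

After possibly replacing $f$ by $-f$, we have $f\ge(f_-+f_+)/2$ for half of the pairs in Proposition~\ref{spread}. That proposition applies to the reflective supersolution
\begin{align*}
h:=\frac{2\big(f-f_-+Nr^2(t+R^2)\big)}{f_+-f_-}.
\end{align*}
So $(1-h/\kappa)_+$ vanishes in $\CC_L(z_0)\cap\{1\le|v_d|\le2\}$. Let $u$ be equal to this function for $|v_d|\le1$, and to zero for $|v_d|>1$. Then $u$ is a reflective subsolution in $\CC_L(z_0)$. Proposition~\ref{escape} gives $u\le\frac12$ in $\CC_1(z_0)$, that is, $h\ge\kappa/2$ there. In the original scale,
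\begin{align*}
\osc_{\CC_r(z_0)}f\le(1-\kappa/4)\osc_{\CC_{Rr}(z_0)}f+NR^2r^2.
\end{align*}
Since $B^-_{r^3}(z_0)\subset\CC_r(z_0)$, fact (I) yields \eqref{goal}.
\end{proof}

\section{Dissipative and nonlocal reflection boundary problems}\label{diss}
\subsection{Local estimates}
In regime (D), the grazing values are determined by the data.

\begin{proof}[Proof of Proposition~\ref{local} under \emph{(D)}]
Extend $g$ continuously to $\Sigma^0$, and define on $\Sigma^0$
\begin{align*}
G(z):=\frac{(1-a)g(z)+b\,g(z^\flat)}{(1-a)^2-b^2},\qquad\text{so that}\quad G(z)=aG(z)+bG(z^\flat)+g(z).
\end{align*}
Extend $G$ as a function independent of $(x_d,v_d)$. The denominator is at least $\Lambda^{-2}$, so $\|G\|_{C^\beta}\le K$. Fix $z_0\in\Sigma^0\cap D_4$, and let $o(r):=\sup_{\CC_r(z_0)\setminus\Sigma^0}|f-G|$ for $r\le1/K$. The boundary condition gives
\begin{align*}
|f-G|\le(1-\Lambda^{-1})\,o(2r)+Kr^\beta\quad\text{on }\Sigma^-\cap\CC_{2r}(z_0).
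\end{align*}
Let $z\in\CC_{\omega r}(z_0)$ and $\bar z:=(t,x',0,v',0)$. Then $z\in Q_{\omega r}(\bar z)$, and $Q_r(\bar z)\subset\CC_{2r}(z_0)$ by \eqref{nest}. The oscillation of $G$ in $Q_r(\bar z)$ is at most $Kr^\beta$. Apply Lemma~\ref{growth}(b) in $Q_r(\bar z)$ to $\pm(f-G(\bar z))-N(\,\cdot\,-t+r^2)$, with
\begin{align*}
M=o(2r)+Kr^\beta,\qquad k=(1-\Lambda^{-1})\,o(2r)+Kr^\beta.
\end{align*}
We obtain $o(\omega r)\le(1-\theta/\Lambda)\,o(2r)+Kr^\beta$. By (I), $o(r)\le Kr^\alpha$, and \eqref{goal} follows.
\end{proof}

\subsection{Global estimates}
\begin{proof}[Proof of the H\"older estimate in Theorem~\ref{thm}]
By linearity we may assume that the sum of the norms on the right-hand side is one. Constants may now depend on $\tau$, but exponents do not. By \eqref{newcoef}, on velocities of size $V$ the flattened equation satisfies the bounds of \eqref{flat} on $B$ and $s$, with $N=C\la V\ra^C$. The change of variables and its inverse have Lipschitz constants $\lesssim V$ there.

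We first show that $\NN f$ is H\"older continuous for $t\ge\tau/2$. Let $z,\tilde z\in\Sigma_T^-$ have times at least $\tau/2$, with $\delta:=|z-\tilde z|\le1$, and let $\rho\in[\delta^{1/2},1]$. Recall that $|\gamma f(t,x,u)|\lesssim\la u\ra^{-d-2}$ if $\KK\neq0$. We split the integral defining $\NN f(z)-\NN f(\tilde z)$ into three parts.
\begin{itemize}
\item The region $|u|>1/\rho$ contributes $O(\rho)$.
\item Suppose that $|u|\le1/\rho$, and that $n_x\cdot u$ or $n_{\tilde x}\cdot u$ is below $\rho$. Then both are at most $C\rho$, so this region contributes $O(\rho)$.
\item The remaining region contributes at most $C(\lv/\rho)^C\delta^\alpha$, by \eqref{K} and Lemma~\ref{nongrazing}(i), which does not use the boundary condition.
\end{itemize}
Taking $\rho$ to be a small power of $\delta$, we get $|\NN f(z)-\NN f(\tilde z)|\le C\lv^C\delta^\alpha$.

Hence, near the boundary and for $t\ge\tau$, the flattened solution satisfies \eqref{flat} after a translation. Here $g$ is replaced by $g+\NN f$, the exponent $\beta$ by a smaller universal one, and $N=C\la V\ra^C$. Proposition~\ref{local} gives the estimate there. Away from $\p\Omega$, the proof of Lemma~\ref{nongrazing}(i) applies directly in the original variables.
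\end{proof}

\section{Optimal regularity for bounce-back}\label{optimal}
We now prove the bounds in Theorem~\ref{thm2}. In the interior, $f$ is smooth by H\"ormander's theorem \cite{Ho}. Near the boundary we flatten with normal coordinates, so that $x_d$ is the distance to $\p\Omega$. The diffusion matrix in \eqref{newcoef} is then block diagonal, depends only on $x$, and has last diagonal entry $1$. Put $\varsigma:=\sign(x_d)$ and
\begin{align*}
F(t,x,v):=f(t,x',|x_d|,\varsigma v),\qquad Y:=\p_t+v_d\p_{x_d}+\varsigma\,v'\cdot\nabla_{x'}.
\end{align*}
When the weak formulations on the two sides are added, the boundary terms cancel by the bounce-back condition. Thus, across $\{x_d=0\}$,
\begin{align}\label{unfold}
YF=\nabla_v\cdot(\hat A\nabla_vF)+\hat B\cdot\nabla_vF+\hat cF+\hat s.
\end{align}
The coefficients are smooth on each of the closed sets $\{\pm x_d\ge0\}$, and we call such functions \emph{piecewise smooth}. Constants in this section may depend on the coefficients and on the compact sets involved.

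\subsection{Tangential regularity}
\begin{lemma}\label{tangential}
All derivatives of $F$ and $\nabla_vF$ with respect to $(x',v')$ are in $L^2_{loc}$.
\end{lemma}

\begin{proof}
Let $H^\lambda$ denote the Sobolev space in $x'$ with values in $L^2$ of the other variables.

\emph{Step 1. A gain in $x'$.} Let $G$ have bounded support in $v$ and satisfy $YG=\nabla_v\cdot G_1+G_0$. Suppose that the sum $\mathcal E$ of the $L^2(\R^{1+2d})$ norms of $G,\nabla_vG,G_1,G_0$ is finite. For bounded Lipschitz $\psi=\psi(x_d,v_d)$,
\begin{align}\label{identity}
\int G^2\,Y\psi=2\int\big(G_1\cdot\nabla_v(\psi G)-G_0\psi G\big).
\end{align}
To justify this, mollify first in $(t,x')$, which commutes with $Y$ and puts the tangential part of $YG$ in $L^2$. Then mollify in $x_d$.

Take $\psi=v_d\max\{-\delta,\min\{\delta,x_d\}\}$ on the support of $G$, with $\delta\le1$. This gives $\int_{|x_d|<\delta}v_d^2G^2\lesssim\delta\mathcal E^2$. By the Sobolev inequality in $v_d$, we also have $\int_{|v_d|<\varepsilon}G^2\lesssim\varepsilon\mathcal E^2$. With $\varepsilon=\delta^{1/3}$, it follows that $\|G\|_{L^2(|x_d|<\delta)}\lesssim\delta^{1/6}\mathcal E$.

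Next, cut $G$ off smoothly to either of the regions $\{\pm x_d>\delta/2\}$. There $Y$ is the usual transport operator, after the change $v'\mapsto\pm v'$, and the cut-off multiplies $\mathcal E$ by at most $C\delta^{-1}$. Bouchut's theorem \cite[Theorem 1.3]{Bou} states that, for the usual transport operator, $\mathcal E$ controls one third of an $x$-derivative in $L^2$. So for a translation by $\xi$ in $x'$, with $|\xi|\le1$,
\begin{align*}
\|G(\cdot+\xi)-G\|_{L^2}\lesssim\big(\delta^{1/6}+\delta^{-1}|\xi|^{1/3}\big)\mathcal E\lesssim|\xi|^{1/21}\mathcal E,
\end{align*}
where we chose $\delta=|\xi|^{2/7}$. Hence $G\in H^\sigma$ with $\sigma:=1/22$.

\emph{Step 2. Iteration.} Suppose that $F,\nabla_vF\in H^\lambda_{loc}$; this holds for $\lambda=0$. For a smooth cut-off $\zeta$, the function $G:=\zeta F$ satisfies
\begin{align*}
YG-\nabla_v\cdot(\hat A\nabla_vG)=\nabla_v\cdot G_1+G_0.
\end{align*}
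Here $G_1$ and $G_0-\zeta\hat s$ are products of $F$ with compactly supported piecewise smooth functions, since all first-order terms can be put in divergence form. The operator $J:=(1-\Delta_{x'})^{1/2}$ commutes with $Y$. Step 1 applied to $J^\lambda G$ therefore gives $F\in H_{loc}^{\lambda+\sigma}$, and hence $G_1,G_0\in H^{\lambda+\sigma}$.

Let $J_\varepsilon:=J^{\lambda+\sigma}(1+\varepsilon J)^{-1}$, and apply \eqref{identity} with $\psi=1$ to $J_\varepsilon G$. We may modify $\hat A$ away from $\supp\zeta$, so that its $x'$-derivatives are globally bounded. The commutator $[J_\varepsilon,\hat A]$ has order $\lambda+\sigma-1\le\lambda$, uniformly in $\varepsilon$. By ellipticity,
\begin{align*}
\|\nabla_vJ_\varepsilon G\|_{L^2}\lesssim\|(G,G_1,G_0)\|_{H^{\lambda+\sigma}}+\|\nabla_vG\|_{H^\lambda}.
\end{align*}
Thus $F,\nabla_vF\in H^{\lambda+\sigma}_{loc}$. By induction this holds for every $\lambda$.

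\emph{Step 3. Derivatives in $v'$.} We argue by induction on $|j|$, and for fixed $|j|$ on $|k|$. Suppose that $G=\p_{x'}^k\p_{v'}^jF$ has $\nabla_vG\in L^2_{loc}$. Its difference quotients in $v'$ are bounded in $L^2_{loc}$. Note that $[\nabla_{v'},Y]=\varsigma\nabla_{x'}$ and that $\hat A$ does not depend on $v$. So by the induction hypotheses, the quotients solve equations with the principal part of \eqref{unfold} and right-hand sides bounded in $\nabla_v\cdot L^2_{loc}+L^2_{loc}$. After a cut-off, \eqref{identity} with $\psi=1$ gives $\nabla_v\nabla_{v'}G\in L^2_{loc}$.
\end{proof}

\subsection{Normal regularity}
\begin{proof}[Proof of the bounds in Theorem~\ref{thm2}]
We regard $Z=(x',v')$ as a parameter, and write $(x,v)$ for $(x_d,v_d)$. Let $\LL_0:=\p_t+v\p_x-\p_v^2$. By Lemma~\ref{tangential} and Sobolev embedding, all the functions
\begin{align}\label{family}
\p_Z^kF,\qquad\p_v\p_Z^kF
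\end{align}
lie in $L^2_{loc}$ with respect to $(t,x,v)$, locally uniformly in $Z$. Let $\zeta(t,x,v)$ be a cut-off and $G:=\zeta\p_Z^kF$. By \eqref{unfold} and the block form of $\hat A$, we have $\LL_0G=h$. Here $h$ has compact support, and it is a finite sum of piecewise smooth functions and of their products with members of \eqref{family}. Consequently
\begin{align*}
G(t)=\int_0^\infty P_\tau h(t-\tau)\dif\tau,
\end{align*}
where $P_\tau$ is the Kolmogorov semigroup, with Gaussian kernel $p_\tau(x,v;\xi,\eta)$.

The fundamental solution and its $v$-derivative are homogeneous of degrees $-4$ and $-5$, in homogeneous dimension $6$. So both lie in $L^{7/6}_{loc}$. By Young's inequality, each use of the formula lowers the reciprocal of the integrability exponent of the family \eqref{family} by $1/7$. After four steps the family is locally bounded. After one more it is locally H\"older continuous in $(t,x,v)$. Therefore $h=h_0+\varsigma h_1$, where $h_0,h_1\in C^\alpha$ have compact support, locally uniformly in $Z$.

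For bounded $v$ and $\tau$, the Gaussian kernel satisfies
\begin{align*}
\int\p_v^2p_\tau\dif\xi\dif\eta=0,\qquad\int|\p_v^2p_\tau|\,\big(\tau+|\xi-x|+|\eta-v|\big)^\alpha\dif\xi\dif\eta\lesssim\tau^{\alpha/2-1}.
\end{align*}
Freezing $h_0$ and $h_1$ at $(t,x,v)$, we obtain
\begin{align*}
|\p_v^2P_\tau h(t-\tau)|\lesssim\tau^{\alpha/2-1}+|\p_v^2P_\tau\varsigma|.
\end{align*}
The last term is explicit:
\begin{align}\label{erf}
P_\tau\varsigma=\erf(y),\qquad y:=\frac{\sqrt3\,(x-\tau v)}{2\tau^{3/2}},\qquad|\p_v^2P_\tau\varsigma|\lesssim\tau^{-1}|y|e^{-y^2}.
\end{align}
Let $y_1:=|x|\tau^{-3/2}$ and $y_2:=|v|\tau^{-1/2}$. The set of $\tau$ with $\frac12\le y_1/y_2\le2$ has measure at most $\log4$ for $\dif\tau/\tau$. Outside it, $|y|$ is comparable to $\max\{y_1,y_2\}$. Hence $\int_0^\infty|\p_v^2P_\tau\varsigma|\dif\tau$ is bounded uniformly in $(x,v)$, and so $\p_v^2G$ is bounded.

The other second derivatives of $F$ in velocity belong to \eqref{family}. The flattening is linear in velocity, so $D_v^2f$ is locally bounded. The bound on $(\p_t+v\cdot\nabla_x)f$ then follows from the equation.
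\end{proof}

\appendix
\section{Optimality of the regularity classes}\label{app}
We work in the half-space $\{x_d>0\}$ with the equation $(\p_t+v\cdot\nabla_x)f=\Delta_vf$.

\subsection*{Pure bounce-back}
With the notation of \eqref{erf}, let $\Psi(t,x,v):=\int_0^tP_\tau\varsigma\dif\tau$ for $t>0$ and $x,v\in\R$. This function is continuous, has locally bounded $\p_v\Psi$, and is odd under $(x,v)\mapsto(-x,-v)$. For $x>0$ it is smooth and solves $\LL_0\Psi=1$. Therefore
\begin{align*}
f(t,x,v):=x_1-v_1\Psi(t,x_d,v_d)
\end{align*}
is a locally bounded solution, and $f(t,x',0,v)=f(t,x',0,-v)$.

At $v=0$, the equation for $\Psi$ gives $\p_v^2\Psi=P_t\varsigma-1$, which tends to $-1$ as $x\to0^+$. Suppose that $\p_v^2\Psi$ had a limit at $(t,0,0)$ from within $\{x>0\}$. The limit would be $-1$, and so
\begin{align*}
\Psi(t,0,v)+\Psi(t,0,-v)-2\Psi(t,0,0)=-v^2(1+o(1))\quad\text{as }v\to0.
\end{align*}
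But the left-hand side vanishes by oddness. Thus $\p_{v_d}^2f$ has no limit at any grazing point with $v_1\ne0$. This completes the proof of Theorem~\ref{thm2}.

\subsection*{Conservative mixtures}
For $\epsilon\in(0,1)$, Kim and Weidner \cite{KW2} construct a nonzero solution $\phi_\epsilon$ of $v\p_x\phi=\p_v^2\phi$ on $\{x>0\}$ with $\phi_\epsilon(0,v)=\epsilon\,\phi_\epsilon(0,-v)$ for $v>0$. It is homogeneous of degree $\lambda_\epsilon=\frac3\pi\arccos(\frac\epsilon2)-1$ under the kinetic scaling. Let $a>b>0$ be constants with $a+b=1$. Then $f:=v_1\phi_{a-b}(x_d,v_d)$ solves the equation and satisfies $\gamma f=a\RR f+b\JJ f$. At grazing points with $v_1\ne0$ it is not H\"older continuous with any exponent above $\lambda_{a-b}$, and $\lambda_{a-b}\to0$ as $b\to0$. So in Theorem~\ref{thm} the H\"older class cannot be improved even for constant coefficients, and the exponent must depend on the lower bound for $b$.

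\end{document}
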